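\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\title{The shortest recurrence relations for exceptional orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\setC}{\mathbb C}
\newcommand{\setR}{\mathbb R}
\newcommand{\setZ}{\mathbb Z}
\newcommand{\setQ}{\mathbb Q}
\newcommand{\setI}{\mathbb I}
\newcommand{\setK}{\mathbb K}
\newcommand{\LL}{\mathcal L}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\hP}{\widehat P}
\newcommand{\hw}{\widehat w}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
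\newcommand{\Wr}{\operatorname{Wr}}

\begin{document}
\maketitle

\begin{abstract}
We determine all recurrence relations with $x$-independent coefficients for an arbitrary system of exceptional Hermite, Laguerre or Jacobi polynomials, with no assumption on the Darboux transformations or on the zeros of the Wronskian. For each multi-indexed Laguerre or Jacobi family we prove that these zeros are simple for all but finitely many values of the parameter, so that the known $(2N+3)$-term relation is the shortest one. We also construct systems with positive weight for which about half as many terms suffice.
\end{abstract}
\vskip 3mm
Keywords: exceptional orthogonal polynomials, recurrence relations, zeros of Wronskians
\\[3mm]
Mathematics Subject Classification: 33C45, 33C47, 42C05

\section{Introduction}

Exceptional orthogonal polynomials (XOPs), which go back to G\'omez-Ullate, Kamran and Milson \cite{GKM}, are orthogonal eigenpolynomials of a second-order differential operator whose degrees skip finitely many values. Every such system comes from the classical orthogonal polynomials through a chain of Darboux transformations \cite{GGM}. The chain may have any length, and it may contain confluent steps which carry free parameters \cite{Leg}.

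For XOPs the three-term recurrence relation is replaced by $(2d+1)$-term relations
\begin{equation}\label{rec}
 f(x)\hP_n(x)=\sum_{l=-d}^{d}\beta_{n,l}\hP_{n+l}(x),
\end{equation}
where $f$ is a nonconstant polynomial and the $\beta_{n,l}$ are constants. For one Darboux step with a seed polynomial $p_j$ of degree $j$, the choice $f=p_j^2$ was found in \cite{STZ}. Miki and Tsujimoto \cite{MT} showed that $f=\int p_j\,dx$ also works and gives $2j+3$ terms. For several steps, $p_j$ is replaced by the polynomial part $\eta$ of the Wronskian of the seeds, and there is a relation with $2N+3$ terms, where $N=\deg\eta$ \cite{Du15,Du17,Od,GKKM}.

Dur\'an \cite{Du15} conjectured that no shorter relation exists. For the Hermite type, G\'omez-Ullate, Kasman, Kuijlaars and Milson \cite{GKKM} proved this under the hypothesis that the zeros of $\eta$ are simple. For the Laguerre and Jacobi types, Dur\'an \cite{Du21} characterized the algebra of recurrence relations under conditions on the parameters. The simplicity of the zeros is itself the subject of conjectures, due to Veselov in the Hermite case \cite{FHV} and to Bonneux and Kuijlaars in the other two cases \cite{BK,Bo}. To our knowledge it has been established only for special sets of seeds; see \cite{WZ} for a recent account of the Hermite case.

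Our aim is to remove the hypothesis on the zeros, and to prove it where there is a free parameter. Divide the XOPs by their common factor, if any, and let $m$ be the number of missing degrees. Then $m\le N$, and we obtain the following results.
\begin{enumerate}[1.]
\item For every system of XOPs, the polynomials $f$ allowed in \eqref{rec} are those satisfying $m$ explicit linear conditions. The shortest relation has
\[
 \frac{m}{4\log(m+1)}\le d\le m+1 .
\]
It has $2N+3$ terms if and only if the zeros of $\eta$ are simple (Theorem \ref{thm1}).
\item For arbitrary index sets, the Laguerre Wronskian has only simple zeros for all but finitely many $a$. For each fixed $b$, the same holds for the Jacobi Wronskian away from the end points. Hence the minimality conjecture is true for these $a$, and in particular for every transcendental $a$ in the Laguerre case (Theorem \ref{thm2}).
\item The exceptional values of $a$ cannot be dispensed with. Among XOPs with positive weight there are even systems, with $N$ arbitrarily large, for which $N+\sqrt N+3$ terms suffice (Propositions \ref{prp1} and \ref{prp2}).
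\end{enumerate}
The first result covers the Hermite type, but the second does not. There exact minimality turns out to be equivalent to a case of Veselov's conjecture, which we do not settle.

In \S2 we describe the span of the XOPs by local conditions. In \S3 we find all recurrence relations and estimate the shortest one. The simplicity of the zeros is proved in \S4, and \S5 contains the examples. We end with some remarks on what remains open.

\section{The exceptional orthogonal polynomials}

\subsection{Definition}
Write $\partial=d/dx$, and let $(A,D)$ be one of the pairs
\[
 (1,\ \setR),\qquad (x,\ (0,\infty)),\qquad (x(1-x),\ (0,1)).
\]
Consider $\hL=A\partial^2+\widehat B\partial+\widehat C$, where $\widehat B,\widehat C$ are real rational functions without poles in $D$. Let $\hw>0$ satisfy $(A\hw)'=\widehat B\hw$ on $D$. We assume the following.
\begin{enumerate}[(X1)]
\item All moments of $\hw$ are finite, and $x^kA\hw\to0$ at both ends of $D$ for every $k\ge0$.
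\item The set $\setI$ of degrees of the eigenpolynomials of $\hL$ omits only finitely many nonnegative integers.
\end{enumerate}
Up to an affine change of variable, every system of XOPs in the sense of \cite{GGM} is of this form.

The top term of $\hL x^k$ at infinity is a polynomial in $k$ times a power of $x$. Hence (X2) implies that $\hL$ does not raise degrees, and that the eigenvalue of an eigenpolynomial depends only on its degree. Two eigenpolynomials $y,\tilde y$ with the same eigenvalue are proportional, since the constant $A\hw\Wr[y,\tilde y]$ vanishes by (X1). Thus there is exactly one monic eigenpolynomial $\hP_n$ for each $n\in\setI$. It is real, the eigenvalues $\lambda_n$ are distinct, and
\[
 \int_D\hP_n\hP_{n'}\,\hw\,dx=h_n\delta_{nn'},\qquad h_n>0 .
\]
We put $\hP_n=0$ for $n\notin\setI$, and denote by $U\subset\setC[x]$ the span of the $\hP_n$.

Let $U'\subset\setC[x]$ be a subspace of finite codimension and let $\zeta\in\setC$. All but finitely many $k\ge0$ occur as the order at $\zeta$ of an element of $U'$, because the powers $(x-\zeta)^k$ belonging to the other $k$ are independent modulo $U'$. At a point of $D$ the operator $\hL$ lowers every order $k\ge2$ by two, so the $\hP_n$ have no common zero in $D$. Dividing by their common factor therefore preserves (X1) and (X2), and it changes no recurrence relation. From now on we assume:
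\begin{enumerate}[(X1)]\setcounter{enumi}{2}
\item The $\hP_n$ have no common zero.
\end{enumerate}
The number of missing degrees is denoted by $m$. It is the codimension of $U$.

\subsection{Local structure at the poles}
Near a point $\zeta$ with $A(\zeta)\ne0$ we use the Liouville coordinate $t=\int_\zeta^xA^{-1/2}dx$. The operator
\[
 \Delta=\partial_t^2=A\partial^2+\tfrac12A'\partial
\]
acts on polynomials and does not raise degrees. Let $\cR_\nu(\zeta)$ be the set of holomorphic germs whose Taylor series in $t$ contains none of $t,t^3,\dots,t^{2\nu-1}$. Equivalently,
\[
 y\in\cR_\nu(\zeta)\iff(\Delta^jy)'(\zeta)=0\quad(0\le j<\nu).
\]
This set is a ring, and it contains $1/y$ whenever it contains $y$ and $y(\zeta)\neq0$.

The next lemma is a form of the local analysis of Duistermaat and Gr\"unbaum \cite{DG} and of Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GGM}. We include a proof of the exact statement that we need.

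\begin{lmm}\label{local}
Let $\zeta_1,\dots,\zeta_s$ be the poles of $\widehat B$ and $\widehat C$ in $\setC$. They lie outside the closure of $D$. For each $i$ there are an integer $\nu_i\ge1$ and a holomorphic germ $\gamma_i$ with $\gamma_i(\zeta_i)\ne0$ such that
\begin{enumerate}[\rm(i)]
\item $\hP_n(\zeta_i)\ne0$ for infinitely many $n$;
\item $\gamma_i^{-1}\circ\hL\circ\gamma_i=\partial_t^2-2\nu_it^{-1}\partial_t+c(t)$ with $c\in\cR_{\nu_i}(\zeta_i)$;
\item $U=\{y\in\setC[x]\mid y/\gamma_i\in\cR_{\nu_i}(\zeta_i)\text{ for all }i\}$, and $m=\nu_1+\dots+\nu_s$.
\end{enumerate}
\end{lmm}

\begin{proof}
Fix a pole $\zeta$ and write
\[
 \hL(x-\zeta)^k=\sigma(k)(x-\zeta)^{k-r}+\text{higher terms},
\]
where $r\ge1$ and $\sigma$ is a nonzero polynomial of degree at most two. Let $J$ be the set of orders at $\zeta$ of the span of $\{\hP_n\}_{n\ge n_0}$. If $k\in J$ and $\sigma(k)\ne0$, then $k-r\in J$. So the least element of $J$ in each residue class modulo $r$ is a root of $\sigma$, and $r\le2$. Taking $n_0=0$, we get $\sigma(0)=0$ from (X3).

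If $r=1$, then $\widehat B$ is regular at $\zeta$ and $\widehat C$ has at most a simple pole with residue $\sigma(0)=0$, which is absurd. Hence $r=2$, and $\sigma$ has also an odd root $2\nu+1$ with $\nu\ge0$. Therefore
\[
 \sigma(k)=A(\zeta)\,k(k-2\nu-1),\qquad A(\zeta)\ne0 ,
\]
and $\zeta$ is not an end point of $D$. The only even root of $\sigma$ is $0$, so $0\in J$ for every $n_0$. This proves (i).

Conjugation by a nonvanishing germ $\gamma$ brings $\hL$ to the form $\partial_t^2-2\nu t^{-1}\partial_t+\sum_{j\ge-1}c_jt^j$. The coefficients of $\hP_n/\gamma=\sum y_kt^k$ then satisfy, with $\lambda=\lambda_n$,
\begin{equation}\label{frob}
 k(2\nu+1-k)\,y_k=-\lambda y_{k-2}+\sum_{l<k}c_{k-2-l}\,y_l .
\end{equation}
Suppose that $c_{q-2}\ne0$ for some odd $q$ with $1\le q\le2\nu+1$, and take the least such $q$. Consider the $n$ with $y_0\ne0$ and rescale to $y_0=1$. For $1\le k\le2\nu$ the factor on the left of \eqref{frob} is positive, so $y_k$ is a polynomial in $\lambda$ which does not otherwise depend on $n$. Induction on $k\le 2\nu+1$ gives three facts.
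\begin{itemize}
\item $y_k=0$ for odd $k<q$.
\item For $k=2l$, $y_k$ has degree $l$ in $-\lambda$ and a positive leading coefficient.
\item For $k=q+2l$, the right side of \eqref{frob} is $c_{q-2}$ times a polynomial of degree $l$ in $-\lambda$ with a positive leading coefficient.
\end{itemize}
For $k=2\nu+1$ the left side is zero. By (i), a nonzero polynomial then has infinitely many roots, a contradiction. Hence $c_{-1}=c_1=\dots=c_{2\nu-1}=0$. As $\zeta$ is a pole, $\nu\ge1$, and (ii) follows.

Let $U^*$ be the space on the right in (iii). Now \eqref{frob} gives $y_1=y_3=\dots=y_{2\nu-1}=0$ for every $n$, so $U\subset U^*$. The operator in (ii) preserves $\cR_{\nu_i}(\zeta_i)$, so $\hL U^*\subset U^*$. On $U^*$ the operator $\hL$ is symmetric by (X1) and does not raise degrees. Thus $U^*$ is spanned by eigenpolynomials, that is, $U^*=U$. Finally, the $\sum\nu_i$ conditions defining $U^*$ are independent by Hermite interpolation.
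\end{proof}

\subsection{Darboux transformations}\label{sec:darboux}
We define
\[
 \eta(x)=\prod_{i=1}^s(x-\zeta_i)^{\nu_i(\nu_i+1)/2},\qquad N=\deg\eta .
\]
Then $s\le m\le N$. Both inequalities are equalities if the zeros of $\eta$ are simple, and both are strict otherwise.

This $\eta$ is the polynomial of the introduction. Indeed, put $-\hL$ in the normal form $-\partial_t^2+V$. By Lemma \ref{local}, $V=\nu_i(\nu_i+1)t^{-2}+\cdots$ at $\zeta_i$, and $V$ is regular at all other points where $A\neq0$. For the Darboux transform of a classical operator with seeds $\phi_1,\dots,\phi_k$, Crum's formula \cite{Crum} shows that $V+2\partial_t^2\log\Wr[\phi_1,\dots,\phi_k]$ is regular wherever $A\ne0$. Hence $\eta$ is the polynomial part of this Wronskian, with any zeros at the end points of $D$ removed. In the usual Wronskian normalization the XOPs have the common factor $\prod(x-\zeta_i)^{\nu_i(\nu_i-1)/2}$ and miss $N$ degrees rather than $m$.

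The multi-indexed Laguerre and Jacobi polynomials start from
\[
 \LL=x\partial^2+(a+1-x)\partial,\qquad
 \LL=x(1-x)\partial^2+\bigl(a+1-(a+b+2)x\bigr)\partial ,
\]
respectively. They are labelled by two finite sets $F_1,F_2\subset\setZ_{\ge0}$, which select $k=|F_1|+|F_2|$ seeds as follows.
\[
\begin{array}{l|l|l|l}
 & & \text{seed} & \text{eigenvalue}\\ \hline
\text{Laguerre} & j\in F_1 & L_j^{(a)}(x) & -j\\
 & j\in F_2 & e^xL_j^{(a)}(-x) & a+1+j\\ \hline
\text{Jacobi} & j\in F_1 & P_j^{(a,b)}(1-2x) & -j(j+a+b+1)\\
 & j\in F_2 & (1-x)^{-b}P_j^{(a,-b)}(1-2x) & (b-j)(a+1+j)
\end{array}
\]
Wronskians containing the other two kinds of quasi-polynomial seeds reduce to these after integer shifts of the parameters \cite{BK,Bo}. We write
\[
 \Wr[\phi_1,\dots,\phi_k]=\xi(x)\,\Omega(x),\qquad
 \xi=e^{|F_2|x}\quad\text{or}\quad\xi=(1-x)^{-|F_2|(b+k-1)} .
\]
Then $\Omega$ is a polynomial in $x$ and in the parameters, with rational coefficients. In the Jacobi case we assume $b\ne j_2-j_1$ for all $j_1\in F_1$ and $j_2\in F_2$, since otherwise two seeds are proportional and $\Omega\equiv0$. The $k$ eigenvalues are then distinct as polynomials in $a$.

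\section{Recurrence relations for XOPs}

Let $\cA$ be the set of polynomials $f$ such that $f\hP_n\in U$ for all sufficiently large $n$. It contains the multiplier $f$ of every relation \eqref{rec}, even of one that is only required to hold for large $n$. Let $d_0$ be the least degree of a nonconstant element of $\cA$.

\begin{thm}\label{thm1}
Let $\{\hP_n\}$ be any system of XOPs satisfying {\rm(X1)--(X3)}, with $m\ge1$.
\begin{enumerate}[\rm(i)]
\item A polynomial $f$ belongs to $\cA$ if and only if
\begin{equation}\label{cond}
 (\Delta^jf)'(\zeta_i)=0\qquad(1\le i\le s,\ \ 0\le j<\nu_i).
\end{equation}
In particular, $\cA$ is a subalgebra of $\setC[x]$ of codimension $m$.
\item If $f\in\cA$ has degree $d\geq1$, then \eqref{rec} holds for every $n\in\setI$, and $\beta_{n,d}\beta_{n,-d}\ne0$ for large $n$. Thus the shortest recurrence relation has $2d_0+1$ terms.
\item We have
\[
 \max\Bigl\{s+1,\ \frac{m}{4\log(m+1)}\Bigr\}\le d_0\le m+1 .
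\]
\item The shortest relation has $2N+3$ terms if and only if the zeros of $\eta$ are simple. In that case $\cA=\{f\mid\eta\text{ divides }f'\}$.
\end{enumerate}
\end{thm}

\begin{rem}
For one Darboux step the zeros of $\eta$ are simple, because the seed solves a second-order equation. So the theorem contains the relation of \cite{MT} and shows that it is the shortest one whenever $p_j$ does not vanish at an end point of $D$.
\end{rem}

The logarithmic bound comes from the following lemma.

\begin{lmm}\label{count}
Let $f$ be a real polynomial of degree $d\ge1$ satisfying \eqref{cond}. Let $Z_l$ be the number of $i$ with $\nu_i\ge l$. If $k\ge1$ and $Z_{2k-1}>0$, then
\[
 Z_{2k-1}\le\frac{2(d-k)}{k+1}.
\]
\end{lmm}

\begin{proof}
Let $\cV$ be the span of $1,f,\Delta f,\dots,\Delta^{k-1}f$, and suppose $\nu_i\ge2k-1$. Since $\Delta^jf\in\cR_{\nu_i-j}(\zeta_i)$, we have $\cV\subset\cR_k(\zeta_i)$.

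We first show that $\dim\cV=k+1$. Otherwise $\Delta^jf\in\cV$ for all $j$, so $(\Delta^jf)'(\zeta_i)=0$ for all $j$. Use the global Liouville parametrization $x=t$, $x=t^2/4$ or $x=\sin^2(t/2)$. Then $\zeta_i=x(t_i)$ with $t_i\notin\setR$, and $f(x(t))$ is even about $t_i$. Being real, it is also even about $\bar t_i$. So it has the nonzero imaginary period $2(t_i-\bar t_i)$. This is impossible for a nonconstant polynomial or trigonometric polynomial.

Let $W\ne0$ be the Wronskian of a basis of $\cV$. The space $\cV$ has a basis with distinct degrees, one equal to $0$ and all at most $d$. Hence
\[
 \deg W\le\sum_{l=0}^{k-1}(d-l)-\frac{k(k+1)}2=k(d-k).
\]
It also has a basis with distinct orders $o_0<\dots<o_k$ at $\zeta_i$. None of them is among $1,3,\dots,2k-1$, so $o_l\ge2l$. Thus $W$ vanishes at $\zeta_i$ to order $\sum(o_l-l)\ge k(k+1)/2$. Summing over $i$ gives the claim.
\end{proof}

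\begin{proof}[Proof of Theorem \ref{thm1}]
Condition \eqref{cond} says that $f\in\cR_{\nu_i}(\zeta_i)$ for each $i$. If it holds, then $fU\subset U$ by Lemma \ref{local}(iii). Conversely, let $f\in\cA$. By Lemma \ref{local}(i) there is an $n$ with $f\hP_n\in U$ and $\hP_n(\zeta_i)\ne0$. Then $f$ is the quotient of $f\hP_n/\gamma_i\in\cR_{\nu_i}(\zeta_i)$ by the unit $\hP_n/\gamma_i$ of that ring. The $m$ conditions are independent by Hermite interpolation. This proves (i).

For (ii), expand $f\hP_n=\sum_{l\le d}\beta_{n,l}\hP_{n+l}$. The number $\beta_{n,d}$ is the leading coefficient of $f$. For $n,n+l\in\setI$, orthogonality gives
\[
 \beta_{n,l}\,h_{n+l}=\int_Df\hP_n\hP_{n+l}\,\hw\,dx=\beta_{n+l,-l}\,h_n .
\]
This vanishes for $l<-d$ and is nonzero for $l=-d$.

We turn to (iii). The polynomials of degree at most $m+1$ without constant term form a space of dimension $m+1$. One of them is nonzero and satisfies the $m$ conditions \eqref{cond}, so $d_0\le m+1$. The conditions with $j=0$ give $d_0\ge s+1$. Since $\cA$ is stable under complex conjugation, it contains a real polynomial of degree $d_0$. By Lemma \ref{count},
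\[
 m=\sum_{l\ge1}Z_l\le2\sum_{k\ge1}Z_{2k-1}\le4\sum_{k=1}^{d_0-1}\frac{d_0-k}{k+1}\le4d_0\log d_0\le4d_0\log(m+1).
\]

Finally, if all $\nu_i$ equal $1$, then \eqref{cond} means that $\eta$ divides $f'$, and $d_0=N+1$. Otherwise $d_0\le m+1<N+1$.
\end{proof}

\section{Minimality for the multi-indexed Laguerre and Jacobi polynomials}

We now verify the criterion in Theorem \ref{thm1}(iv) for the families of \S\ref{sec:darboux}.

\begin{thm}\label{thm2}
Fix $F_1$ and $F_2$, and in the Jacobi case fix also $b$. There is a finite set $\Sigma\subset\setC$ such that, for $a\notin\Sigma$, we have $\Omega(0)\ne0$ and all zeros of $\Omega$ are simple, except possibly $x=1$ in the Jacobi case. The elements of $\Sigma$ are algebraic over $\setQ$ in the Laguerre case and over $\setQ(b)$ in the Jacobi case.

Consequently, whenever $a\notin\Sigma$ and the resulting polynomials form a system of XOPs, their shortest recurrence relation has exactly $2N+3$ terms.
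\end{thm}

\begin{rem}
The Wronskian of Hermite polynomials attached to a partition is, up to a power of $x$ and a rescaling, a Laguerre Wronskian in $x^2$ \cite{BDS,MR}. The index sets are determined by the 2-quotient of the partition, and the half-integer $a$ then determines the 2-core. So Theorem \ref{thm2} also proves Veselov's conjecture, that all nonzero roots are simple, for all but finitely many partitions with any given 2-quotient.
\end{rem}

We regard the zeros of $\Omega$ as algebraic functions of $a$. We shall see that each of them, other than $x=1$, passes through $x=0$ at a finite value of $a$, and that the zeros which meet there separate at leading order. The coalescence of zeros at the origin was studied in the Laguerre case in \cite{CD,MR}.

First we choose a convenient basis. Let $\mu_1,\dots,\mu_k$ be the eigenvalues of the seeds, and put
\[
 Q(\lambda)=\prod_{l=1}^k(\lambda-\mu_l),\qquad \pi_j(\lambda)=\prod_{i=0}^{j-1}(\lambda+\kappa_i),
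\]
where $\kappa_i=i$ in the Laguerre case and $\kappa_i=i(i+a+b+1)$ in the Jacobi case. The power series solution of $\LL y=\lambda y$ with $y(0)=1$ is
\[
 \sum_{j\ge0}\pi_j(\lambda)\frac{x^j}{j!\,(a+1)_j},
\]
and each seed is a nonzero multiple of this series at $\lambda=\mu_l$. Since $Q$ and the $\pi_j$ are monic with coefficients in $\setC[a]$, division with remainder gives
\[
 \pi_j\equiv\sum_{i=0}^{k-1}r_{ij}(a)\,\pi_i\pmod Q,\qquad r_{ij}\in\setC[a],
\]
with $r_{ij}=\delta_{ij}$ for $j<k$. Define
\begin{equation}\label{Gi}
 G_i(x)=\sum_{j\ge0}r_{ij}(a)\frac{x^j}{j!\,(a+1)_j}=\frac{x^i}{i!\,(a+1)_i}+O(x^k),\qquad 0\le i<k .
\end{equation}
The $l$th seed is proportional to $\sum_i\pi_i(\mu_l)G_i$, and the matrix $(\pi_i(\mu_l))$ is invertible over $\setC(a)$. Hence the $G_i$ form a basis of the $\setC(a)$-span $\cV$ of the seeds. It follows that $\LL\cV\subset\cV$ and $Q(\LL)\cV=0$, and that $\Wr[G_0,\dots,G_{k-1}]$ is a nonzero $\setC(a)$-multiple of $\xi\Omega$. By \eqref{Gi}, $\Omega(0)$ is not identically zero in $a$.

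The first lemma treats the limit near the origin. It uses the theorem of Gantmacher and Krein \cite[Ch.~V]{GK}: if, for each $r$, all $r\times r$ minors of a real square matrix are nonzero and of one sign, then its eigenvalues are real, nonzero and simple. Wu and Zhang \cite{WZ} have used the same reduction to a Cauchy matrix for certain Wronskians of Gould--Hopper polynomials.

\begin{lmm}\label{cauchy}
Let $p,h\ge1$ be integers and let $S=z\partial_z^2+(1-p)\partial_z$. Let $\overline\cV\subset\setC[z]$ be an $S$-stable space of dimension $k$, spanned by monomials and by linear combinations of $z^u$ and $z^{u+h}$ with $0\le u<p\le u+h$. Then the nonzero roots of the Wronskian of $\overline\cV$ are simple.
\end{lmm}

\begin{proof}
Put
\begin{equation}\label{delta}
 \delta_j=j!\prod_{1\le i\le j,\ i\ne p}(i-p),\qquad g_j=z^j/\delta_j .
\end{equation}
Then $Sg_j=g_{j-1}$ for $j\ne0,p$. The pairs $\{u,u+h\}$ in the statement are disjoint. So $\overline\cV$ has a basis consisting of monomials $z^j$ $(j\in E)$ and binomials $g_u+c_ug_{u+h}$ $(u\in M,\ c_u\ne0)$ in which no exponent occurs twice. If $M$ is empty, the Wronskian is a monomial and there is nothing to prove.

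Let $u_-=\min M$, $u_+=\max M$ and $c=c_{u_+}$. Applying powers of $S$, we find $g_u+cg_{u+h}\in\overline\cV$ for $u_-\le u\le u_+$. None of these $g_u$ lies in $\overline\cV$, since otherwise $g_{u_-}$ would. Hence $M$ is a set of consecutive integers, and $c_u=c$ on $M$.

Up to a power of $z$, the Wronskian may be formed with $z\partial_z$ in place of $\partial_z$. The column belonging to $z^j$ is then $z^jv(j)$, where $v(j)=(1,j,\dots,j^{k-1})^{\mathsf T}$. Put $\Pi(y)=\prod_{j\in E\cup M}(y-j)$. For $u\in M$, Lagrange interpolation gives
\[
 v(u+h)=\sum_{j\in E\cup M}\frac{\Pi(u+h)}{(u+h-j)\,\Pi'(j)}\,v(j).
\]
Substitute this in the columns of the binomials and conjugate by a diagonal matrix. The Wronskian becomes a nonzero monomial times $\det(1+cz^hY)$, where
\[
 Y=\Bigl(\frac{\varrho_u}{u+h-u'}\Bigr)_{u,u'\in M},\qquad
 \varrho_u=\frac{\delta_u\,\Pi(u+h)}{\delta_{u+h}\,\Pi'(u)} .
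\]
As $u$ runs through $M$, both $\delta_u$ and $\Pi'(u)$ alternate in sign. The sign of $\delta_{u+h}$ is constant because $u+h\ge p$. The sign of $\Pi(u+h)$ is constant because the interval $[u_-+h,u_++h]$ contains no root of $\Pi$. So all $\varrho_u$ are nonzero and have the same sign.

Moreover $u+h-u'>0$. By Cauchy's determinant formula, every $r\times r$ minor of $(1/(u+h-u'))$ is nonzero with sign $(-1)^{r(r-1)/2}$. The Gantmacher--Krein theorem shows that $Y$ has distinct nonzero eigenvalues. Hence $\det(1+cz^hY)$ has simple roots.
\end{proof}

Fix $a_0\in\setC$ and put $\varepsilon=a-a_0$. Let $\setK$ be the field of Puiseux series in $\varepsilon$, and let $\cO$ be the ring of those of nonnegative valuation. By reduction we mean setting $\varepsilon=0$.

\begin{lmm}\label{origin}
Every root $x_0\in\setK$ of $\Omega$ with positive valuation is simple.
\end{lmm}

\begin{proof}
Let $\theta>0$ be the valuation of $x_0$, which is finite since $\Omega(0)\ne0$. Put $x=\varepsilon^\theta z$. Let $p=-a_0$ if this is a positive integer, and $p=\infty$ otherwise. Let $\chi_j=1$ for $j\ge p$ and $\chi_j=0$ for $j<p$. Then
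\[
 j!\,(a+1)_j=\delta_j\,\varepsilon^{\chi_j}(1+O(\varepsilon))
\]
with nonzero constants $\delta_j$, which are those of \eqref{delta} when $p<\infty$. Thus the coefficient of $z^j$ in $x^j/(j!\,(a+1)_j)$ has valuation $\omega_j=j\theta-\chi_j$.

For a nonzero vector $\mathbf c=(c_0,\dots,c_{k-1})\in\setC^k$, define $c_j=\sum_{i<k}c_ir_{ij}(a_0)$ for all $j$, and put
\[
 \omega(\mathbf c)=\min\{\omega_j\mid c_j\ne0\}\le(k-1)\theta .
\]
In $\sum c_iG_i$, the coefficient of $x^j/(j!\,(a+1)_j)$ is $c_j$ for $j<k$ and $c_j+O(\varepsilon)$ for $j\ge k$. The error terms have valuation at least $1+\omega_j\ge k\theta>\omega(\mathbf c)$. Hence
\[
 H_{\mathbf c}=\varepsilon^{-\omega(\mathbf c)}\sum_{i<k}c_iG_i(\varepsilon^\theta z)\in\cO[[z]]
 \quad\text{reduces to}\quad
 \sum_{j:\ \omega_j=\omega(\mathbf c)}\frac{c_j}{\delta_j}\,z^j .
\]
Choose a basis of $\setC^k$ adapted to the filtration by $\omega$. The corresponding series $H_1,\dots,H_k$ have linearly independent reductions. Let $\overline\cV$ be the span of these reductions.

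An equality $\omega_j=\omega_{j'}$ with $j<j'$ forces $j<p\le j'$ and $j'-j=1/\theta$. So either $\overline\cV$ is spanned by monomials, or $p<\infty$ and $\overline\cV$ is spanned as in Lemma \ref{cauchy} with $h=1/\theta$. In the latter case $\overline\cV$ is also $S$-stable. To see this, note that $\varepsilon^\theta\LL$, written in $z$, has coefficients in $\cO[z]$ and reduces to $S$. So $\varepsilon^\theta\LL H_i$ lies in $\cO[[z]]$ and is a $\setK$-linear combination of $H_1,\dots,H_k$. The coefficients of this combination are in $\cO$, because the reductions of the $H_i$ are independent. In both cases, therefore, the Wronskian $\overline W\neq0$ of $\overline\cV$ has no multiple root other than $0$.

Now $\Wr[H_1,\dots,H_k]=C\,\xi(\varepsilon^\theta z)\,\Omega(\varepsilon^\theta z)$ with $C\in\setK^\times$. The factor $\xi(\varepsilon^\theta z)$ is a unit of $\cO[[z]]$ which reduces to $1$. Hence $C\,\Omega(\varepsilon^\theta z)$ lies in $\cO[z]$ and reduces to $\overline W$. If $x_0$ were a multiple root, the reduction of $\varepsilon^{-\theta}x_0$ would be a nonzero multiple root of $\overline W$, which is impossible.
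\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We first let $a\to\infty$. All $\mu_l$ and $\kappa_i$ have degree at most one in $a$. So $a^{-k}Q(a\lambda)$ and $a^{-j}\pi_j(a\lambda)$ are monic in $\lambda$ with coefficients regular at $a=\infty$, and $r_{ij}=O(a^{j-i})$. Hence $a^iG_i$ converges coefficientwise to a series $x^i/i!+O(x^k)$.

The operator $a^{-1}\LL$ tends to $\partial$ in the Laguerre case and to $(1-x)\partial$ in the Jacobi case. Since $a^{-k}Q(\LL)G_i=0$, the $k$ limits are annihilated by a monic polynomial of degree $k$ in this first-order operator. By Abel's formula their Wronskian is $e^{cx}$, respectively $(1-x)^c$, for some constant $c$. Dividing by $\xi$, we obtain
\begin{equation}\label{limit}
 \lim_{a\to\infty}\frac{\Omega(x)}{\Omega(0)}=
 \begin{cases}1&\text{(Laguerre)},\\ (1-x)^{c'}&\text{(Jacobi)},\end{cases}
\end{equation}
where we have used that the limit is a polynomial.

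Let $x_0$ be a root of $\Omega$ in the algebraic closure of $\setC(a)$, with $x_0\ne1$ in the Jacobi case. By \eqref{limit} it is not constant. So it is a nonconstant meromorphic function on a compact Riemann surface over the $a$-sphere, and it vanishes at some point. By \eqref{limit} again, this point lies over a finite value $a_0$. Expanding $x_0$ there, we obtain a root in $\setK$ of positive valuation. By Lemma \ref{origin}, $x_0$ is simple.

Let $\Omega_1=\Omega$ in the Laguerre case. In the Jacobi case let $\Omega_1$ be $\Omega$ divided by the highest power of $1-x$ that divides it identically in $a$. We have shown that $\Omega_1$ has no multiple root over $\setC(a)$. The product of its discriminant, its leading coefficient and $\Omega_1(0)$ is thus a nonzero polynomial in $a$ over $\setQ$, respectively $\setQ(b)$. Take $\Sigma$ to be its set of roots. The last assertion follows from \S\ref{sec:darboux} and Theorem \ref{thm1}(iv).
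\end{proof}

\section{Recurrence formulas for XOPs with multiple zeros}

Individual Laguerre Wronskians with a triple zero are already known; see for instance \cite{GGM,BK}. Here we give two infinite families with positive weight and work out the effect on the recurrence relations.

\paragraph{Two-step Laguerre polynomials}
Take $F_1=\emptyset$ and $F_2=\{1,j\}$, and denote the two seeds by $\phi_1$ and $\phi_j$.

\begin{prp}\label{prp1}
For every $j\ge4$ there is an $a>-1$ with $L_j^{(a)}(a+1)=0$. For this $a$ the weight is positive and $N=j$, and the shortest recurrence relation has $2N-1$ terms. Its multiplier is the monic polynomial $f$ proportional to $L_j^{(a)}(-x)/(x+a+1)$.
\end{prp}

\begin{proof}
The second smallest zero of $L_j^{(a)}$ is continuous in $a$. It has a positive limit as $a\to-1$. As $a\to\infty$ it equals $a+\sqrt{2a}\,(y+o(1))$, where $y$ is the second smallest zero of the Hermite polynomial $H_j$. Since $y<0$ for $j\ge4$, this zero equals $a+1$ for some $a>-1$.

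The polynomial $\Omega$ has degree $j$ and $\Omega(0)\ne0$. The differential equations of the seeds give
\[
 \bigl(x^{a+1}e^{-x}\Wr[\phi_1,\phi_j]\bigr)'=(j-1)\,x^ae^{-x}\phi_1\phi_j .
\]
Both seeds are positive on $[0,\infty)$, so $\Omega$ has no zero there. Hence the polynomials $e^{-2x}\Wr[\phi_1,\phi_j,L_n^{(a)}]$, of degree $n+j$, are XOPs with weight $x^{a+2}e^{-x}/\Omega^2$. The same identity shows that a multiple zero of $\Omega$ is a common zero of the seeds, and that a common zero is triple. The only one is $x=-a-1$. Thus $N=j$, $s=j-2$ and $m=j-1$.

The polynomial $f\propto\phi_j/\phi_1$ has degree $j-1$, and $f'\propto\Omega/(x+a+1)^2$ vanishes at every $\zeta_i$. In the normal form at $x=-a-1$, each seed is proportional to $t+c_3t^3+c_4t^4+O(t^5)$, where $c_4$ does not depend on the eigenvalue. So their quotient contains neither $t$ nor $t^3$. Hence $f\in\cA$, and $d_0=j-1$ by Theorem \ref{thm1}(iii).
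\end{proof}

The coefficients can be given in closed form. Let $\ell_n$ be the monic Laguerre polynomials, and write $f\ell_n=\sum_lc_{n,l}\ell_l$. Let $R_n=\hP_{n+j-1}$, which is the monic multiple of $e^{-2x}\Wr[\phi_1,\phi_j,\ell_n]/(x+a+1)$. Then
\begin{equation}\label{closed}
 fR_n=\sum_l\frac{n+a+j+1}{l+a+2}\,c_{n,l}\,R_l .
\end{equation}
To see this, pass to the normal form $T$ of $\LL$, in which the seeds have eigenvalues $\mu_1=a+2$ and $\mu_j=a+j+1$. Let $W=\Wr[\phi_1,\phi_j]$ and $\cF y=\Wr[\phi_1,\phi_j,y]/W$, now with respect to $t$. The formal adjoint $\cF^\dagger$ annihilates $\phi_1/W$ and $\phi_j/W$, and $\cF^\dagger\cF=(T-\mu_1)(T-\mu_j)$. We claim that
\[
 \cF^\dagger f\cF=(T-\mu_j)f(T-\mu_j).
\]
The two sides are formally self-adjoint with the same leading term, so their difference has order at most two. Both annihilate $\phi_1$. Both also annihilate the kernel of $T-\mu_j$, which $\cF$ maps to multiples of $\phi_1/W$. The difference has three independent solutions and is therefore zero. Applying $\cF^\dagger$ to the expansion of $fR_n$ now gives \eqref{closed}.

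For $j=4$ we have $a=5$ and $\eta=(x+6)^3(x+14)$. In place of the conjectured $11$ terms, \eqref{closed} gives the $7$-term relation
\begin{align*}
 &(x^3+30x^2+252x+504)R_n\\
 &\quad=R_{n+3}+(n+10)\Bigl\{6R_{n+2}+15(n+7)R_{n+1}+4(5n^2+55n+129)R_n\\
 &\qquad+15n(n+5)(n+7)R_{n-1}+6n(n-1)(n+4)(n+7)R_{n-2}\\
 &\qquad+n(n-1)(n-2)(n+3)(n+5)R_{n-3}\Bigr\}.
\end{align*}

\paragraph{Exceptional Legendre polynomials}
Here we use the interval $(-1,1)$, the operator $\LL=\partial\circ(1-x^2)\partial$ and the Legendre polynomials $P_i$. For real $c_0,\dots,c_{k-1}$ put
\[
 \tau(x)=\det\Bigl(\delta_{ij}+c_j\int_{-1}^xP_iP_j\,dx\Bigr)_{0\le i,j<k}.
\]
It is proved in \cite[\S1.2]{Leg} that, if $c_j>-j-\frac12$ for all $j$, then $\tau$ has no zero in $[-1,1]$ and
\[
 (1-x^2)\Bigl(\partial^2-\frac{2\tau'}{\tau}\partial+\frac{\tau''}{\tau}\Bigr)-2x\partial
\]
has a complete system of XOPs with weight $\tau^{-2}$. At a zero of $\tau$ of multiplicity $\mu$, the local exponents differ by $\sqrt{8\mu+1}$. By Lemma \ref{local} this difference is $2\nu+1$, so $\eta$ is proportional to $\tau$.

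\begin{prp}\label{prp2}
For every odd $k\ge3$ there is such a system with $N=k^2$ which has a recurrence relation with at most $N+\sqrt N+3$ terms.
\end{prp}

\begin{proof}
Let $k=2r+1$ and $x_0>1$. Expand $F=(x-x_0)^{k-1}=\sum_jF_jP_j$, and choose
\[
 c_j=-F_j\Big/\int_{-1}^{x_0}FP_j\,dx .
\]
By Rodrigues' formula, $F_j\ne0$ for $0\le j<k$. As $x_0\to\infty$, we have $F_j=O(x_0^{k-1})$, while the integral is asymptotic to a nonzero multiple of $x_0^{k+j}$. So for large $x_0$ all $c_j$ are nonzero and larger than $-\frac12$.

The principal minor of $(\int_{-1}^xP_iP_j\,dx)$ on a set $J$ has degree at most $\sum_{j\in J}(2j+1)$. The full determinant is a nonzero multiple of $(x+1)^{k^2}$. Hence $N=\deg\tau=k^2$.

On polynomials of degree less than $k$, with Legendre coefficients $G_j$ and $H_j$, consider the symmetric form
\[
 \cB_x(G,H)=\sum_j\frac{G_jH_j}{c_j}+\int_{-1}^xGH\,dx .
\]
Its determinant is a constant multiple of $\tau(x)$. By the choice of the $c_j$, $F$ lies in the kernel of $\cB_{x_0}$. Suppose that $G$ lies in this kernel and $G(x_0)=G'(x_0)=0$. Integration by parts gives
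\[
 \cB_{x_0}(\LL G,P_j)=-j(j+1)\,\cB_{x_0}(G,P_j)=0 .
\]
So the kernel contains $G^{[l]}=\LL^{r-l}F$ for $0\le l\le r$, and $G^{[l]}$ vanishes at $x_0$ to order exactly $2l$.

Complete these polynomials to a basis. We have $\cB_x(G^{[l]},H)=\int_{x_0}^xG^{[l]}H\,dx$ for every $H$. If the row and the column of each $G^{[l]}$ are divided by $(x-x_0)^{2l+1/2}$, all entries therefore stay bounded as $x\to x_0$. Hence $\tau$ vanishes at $x_0$ to order at least
\[
 \sum_{l=0}^r(4l+1)=\frac{k(k+1)}2 .
\]
This means that $\nu\ge k$ at $x_0$, so $m\le N-k(k-1)/2=k(k+1)/2$. By Theorem \ref{thm1} there is a relation with at most $2m+3\le k^2+k+3$ terms.
\end{proof}

\section{Concluding Remarks}
The recurrence relations of a system of XOPs are determined by the poles of its differential operator and their local exponents. The length $2N+3$ is the minimum exactly when the zeros of $\eta$ are simple. We have shown that this is the case in each multi-indexed Laguerre or Jacobi family outside a finite set of values of $a$, and that the minimum can otherwise be smaller.

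Some questions are left open. The proof of Theorem \ref{thm2} needs a free parameter, and it does not identify the set $\Sigma$ in closed form. For exceptional Hermite polynomials no parameter is available. By Theorem \ref{thm1}(iv), the minimality conjecture for them is equivalent to Veselov's conjecture for the partitions that give a positive weight, and unconditionally we have only the bounds of Theorem \ref{thm1}(iii). We also do not know whether the logarithm in those bounds can be removed. Finally, XOPs satisfying difference equations, for which the corresponding conjectures are stated in \cite{Du15}, are not treated here.

\end{document}
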